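\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,latexsym,theorem}
\usepackage{enumerate}
\usepackage{a4wide}

\newenvironment{proof}{\noindent\textbf{Proof\ }}{\hspace*{\fill}$\Box$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
{\theorembodyfont{\rmfamily}\newtheorem{remark}{Remark}}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Fp}{\mathcal{F}_{\rm per}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Oin}{\Omega_{\eps}^{\rm in}}
\newcommand{\Ee}{\mathcal{E}_\eps}
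\newcommand{\Ew}{\mathcal{E}_\eps^{\delta}}
\newcommand{\Pe}{\mathcal{P}_\eps}
\newcommand{\ub}{\bar u}

\begin{document}

\title{Optimal error estimates for Darcy's law in Lipschitz domains:\\ first-order convergence of the pressure and forces with half a derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We estimate the error of Darcy's law for steady no-slip Stokes flow through an $\varepsilon$-periodic porous medium filling a bounded Lipschitz domain of $\R^d$, $d\geqslant2$. The best available bound is $O(\sqrt\varepsilon)$ for both velocity and pressure, under the hypothesis $f-\nabla p^\ast\in H^1$ on the Darcy solution. We prove that, in spite of the boundary layer, the pressure converges in $L^2$ at the rate $O(\varepsilon)$, and so does the velocity away from the wall. This requires only $f,\curl f\in L^2$, and there is no logarithmic loss. For $d\leqslant3$, the pressure rate is exact for every such force that is not a gradient. We also prove the global $O(\sqrt\varepsilon)$ velocity estimate for all $f$ in the Besov space $B^{1/2}_{2,1}$, and show that this space cannot be replaced by $H^{1/2}$. No regularity of $p^\ast$ is assumed. The geometry in a layer of width $O(\varepsilon)$ along the wall is arbitrary, unless the pressure is to be estimated inside that layer.
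\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\Omega\subset\R^d$, $d\geqslant2$, be a bounded Lipschitz domain, and let $\Omega^\eps\subset\Omega$ be the part left to the fluid by an array of obstacles of period $\eps$. Given $f\in L^2(\Omega)^d$, the velocity and the pressure solve
\begin{equation}\label{stokes}
 -\Delta u^\eps+\nabla p^\eps=f,\quad \Div u^\eps=0\quad\text{in }\Omega^\eps,\qquad u^\eps=0\quad\text{on }\partial\Omega^\eps .
\end{equation}
The array is generated by an open subset $B$ of the cube $Y=(0,1)^d$. We write
\[
 \F=Y\setminus\bar B,\qquad \Fp=\Big(\bigcup_{k\in\Z^d}(\overline\F+k)\Big)^\circ,\qquad Y_k^\eps=\eps(Y+k).
\]
The model case is $\Omega^\eps=\Omega\cap\eps\Fp$. We allow modifications of it within a distance $O(\eps)$ of $\partial\Omega$.

The limit $\eps\to0$ is described by the $\Z^d$-periodic solutions $(w_i,\pi_i)$, $i=1,\dots,d$, of
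\begin{equation}\label{cell}
 -\Delta w_i+\nabla\pi_i=e_i,\quad\Div w_i=0\quad\text{in }\Fp,\qquad w_i=0\quad\text{on }\partial\Fp,\qquad\int_\F\pi_i=0,
\end{equation}
which we extend by zero to the solid. Let $W$ be the matrix with columns $w_i$, let $\pi=(\pi_1,\dots,\pi_d)$, and let $K=\int_YW$ be the permeability. The Darcy pressure $p^\ast\in H^1(\Omega)$ is defined, up to a constant, by
\begin{equation}\label{darcy}
 \ub=f-\nabla p^\ast,\qquad \Div(K\ub)=0\quad\text{in }\Omega,\qquad n\cdot K\ub=0\quad\text{on }\partial\Omega .
\end{equation}
One expects $p^\eps\approx p^\ast$ and $u^\eps\approx\eps^2W(\cdot/\eps)\ub$. When $W$ and $\ub$ are rough, the last product has to be regularized. As in \cite{lozinski}, we use
\begin{equation}\label{uhat}
 \hat u^\ast=\eps^2\,W(\cdot/\eps)\,I^0_\eps\ub,
\end{equation}
where $I_\eps^0$ is the Cl\'ement-type interpolant recalled in \eqref{defI}.

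Convergence to Darcy's law is due to Tartar \cite{tartar} and, for a connected solid, to Allaire \cite{allaire}. A flat wall was analysed in \cite{JM}. In bounded domains, the quantitative theory concerns the quantity
\begin{equation}\label{oldrate}
 \frac1{\eps^2}\|u^\eps-\hat u^\ast\|_{L^2(\Omega^\eps)}+\frac1\eps|u^\eps-\hat u^\ast|_{H^1(\Omega^\eps)}+\|p^\eps-p^\ast\|_{L^2(\Omega^\eps)}
\end{equation}
or its unregularized version. The rate $\eps^{1/6}$ was obtained in \cite{MPM} for $d=2$. The rate $\sqrt\eps$ was reached, for smooth geometries and data, in \cite{JL,shen,BAO}; see \cite{WXZ} for unsteady flow. Shen \cite{shen} takes $f\in C^{1,1/2}$ and asks how far this can be lowered. The closest result to ours is that of Lozinski \cite[Theorem~1]{lozinski}. It bounds \eqref{oldrate} by $C\sqrt\eps\|\ub\|_{H^1(\Omega)}$ for $d=2,3$, with $\Omega$ and $\F$ Lipschitz, provided that the fluid near the wall splits into uniformly John pieces. On a Lipschitz domain, $\ub\in H^1$ is a genuine restriction: it can fail for smooth $f$ at a re-entrant corner. The rate $\eps$ is obtained in \cite{lozinski} only for periodic boundary conditions, when there is no wall.

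The rate $\sqrt\eps$ is sharp for the sum \eqref{oldrate}. We show that it is not the true rate for the pressure, and we weaken the hypotheses under which it holds for the velocity. On every Lipschitz domain and in every dimension we prove the following.
\begin{enumerate}[(i)]
\item If $\curl f\in L^2$, the pressure error is $O(\eps)$ in $L^2$. The velocity error is $O(\eps)$ in the energy norm weighted by the distance to the wall, and also in a negative norm.
\item The quantity \eqref{oldrate} is $O(\sqrt\eps)$ for every $f\in B^{1/2}_{2,1}$, in particular for $f\in H^s$ with $s>1/2$.
\item No condition on the geometry near the wall is needed, except to estimate the pressure in the layer itself.
\end{enumerate}
Lower bounds show that these rates, and the regularity threshold $1/2$, are optimal. To our knowledge, (i) is new even when $\Omega$, $B$ and $f$ are smooth.

Our proof starts from an approximation of $u^\eps$ that is exactly solenoidal and vanishes near the wall, so that no inf-sup condition is needed in the layer. Its construction combines known tools: smoothing at scale $\eps$ \cite{ZP}, the flux corrector (used for Darcy's law in \cite{shen,HNO,lozinski}), a local divergence correction in the spirit of \cite{tartar,allaire,lozinski}, and a Piola transform that shrinks the domain, as in \cite{EG}. The regularity of $\ub$ is obtained by adapting the variational method of Savar\'e \cite{savare}.

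For second-order elliptic equations, the passage from $\sqrt\eps$ to $\eps$ in $L^2$ and in distance-weighted norms is known from the work of Griso \cite{griso} and Suslina \cite{suslina}, and we borrow the idea of duality from them. In Lipschitz domains, where the homogenized solution is not in $H^2$, the estimates of \cite{KLS,xu} lose a logarithm. We avoid this loss by expanding the dissipated energy to first order. The critical term turns out to have antisymmetric coefficients, and for this reason it involves only $\curl\ub=\curl f$ and not the full gradient of $\ub$.

\section{Assumptions and main results}\label{sec:main}

Let $\delta(x)=\dist(x,\R^d\setminus\Omega)$ and $\Omega_t=\{x\in\Omega:\delta(x)<t\}$. Our hypothesis on the cell is that of \cite{lozinski}.

\begin{assumption}[periodic pattern]\label{A1}
The open set $B\subset Y$ is not empty. The sets $\F$ and $\F^{(j)}=(\overline\F\cup(\overline\F+e_j))^\circ$, $j=1,\dots,d$, are connected Lipschitz domains.
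\end{assumption}

Then $\Fp$ is connected. The matrix $K_{ij}=\int_Y\nabla w_i:\nabla w_j$ is symmetric. It is positive definite, because $W\xi=0$ would force the periodic function $\pi\cdot\xi$ to have gradient $\xi$ on $\Fp$.

\begin{assumption}[perforated domain]\label{A2}
$\Omega$ is a bounded connected Lipschitz domain and $\Omega^\eps\subset\Omega$ is open. For some $\I_0\subset\Z^d$ and some $c_0>0$ independent of $\eps$, the set $\Oin=(\bigcup_{k\in\I_0}\overline{Y_k^\eps})^\circ$ satisfies
\[
 \{\delta>c_0\eps\}\subset\Oin\subset\Omega,\qquad \Omega^\eps\cap\Oin=\eps\Fp\cap\Oin .
\]
\end{assumption}

Nothing is required outside $\Oin$: the fluid there may have cusps, thin channels or isolated pockets. In particular, $\Omega\cap\eps\Fp$ is always admissible. The next hypothesis serves only to control the pressure in the layer, and it follows from \cite[Assumption~2(c)]{lozinski}. Recall that a bounded domain $\omega$ is \emph{John with constant $J$} if every point of $\omega$ is joined to a fixed centre by a curve whose point at arc length $t$ lies at distance at least $t/J$ from the complement of $\omega$.

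\begin{assumption}[optional: regular layer]\label{A3}
The cubes $\overline{Y^\eps_k}$, $k\in\I_0$, can be completed to a covering of $\bar\Omega$ by closures $Q\subset\bar\Omega$ of Lipschitz domains with disjoint interiors, such that $\diam Q\leqslant c_2\eps$ and $|Q\cap\Omega^\eps|\geqslant c_1\eps^d$. If $Q\ne Q'$ are adjacent, meaning that $Q\cap Q'$ has positive $(d-1)$-measure, then $(Q\cup Q')^\circ\cap\Omega^\eps$ is John with constant $J$. The constants $c_1,c_2,J$ do not depend on $\eps$.
\end{assumption}

\paragraph{Interpolation operator and errors.} For $a\in\eps\Z^d$, let $\varphi_a$ be the $\mathbb Q_1$ hat function of the node $a$, and let $\omega_a=a+[-\eps,\eps]^d$. We set
\begin{equation}\label{defI}
 I^0_\eps v=\sum_{a\in\eps\Z^d\cap\Oin}\Big(\frac1{|\omega_a|}\int_{\omega_a}v\Big)\varphi_a .
\end{equation}
With $D^\eps=\{x\in\Omega^\eps:\delta(x)>\lambda\eps\}$, where $\lambda$ is the constant of Theorem~\ref{thm} below, the errors are
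\begin{align*}
 \Ee&=\eps^{-2}\|u^\eps-\hat u^\ast\|_{L^2(\Omega^\eps)}+\eps^{-1}\|\nabla(u^\eps-\hat u^\ast)\|_{L^2(\Omega^\eps)},\\
 \Ew&=\eps^{-2}\|\delta\,(u^\eps-\hat u^\ast)\|_{L^2(\Omega^\eps)}+\eps^{-1}\|\delta\,\nabla(u^\eps-\hat u^\ast)\|_{L^2(\Omega^\eps)},\\
 \Pe&=\inf_{\alpha\in\R}\|p^\eps-p^\ast-\alpha\|_{L^2(D^\eps)} .
\end{align*}
The fields $u^\eps$ and $\ub$ are extended by zero to $\R^d$. We measure the data by
\[
 \mu(v,t)=\sup_{|h|\leqslant t}\|v(\cdot+h)-v\|_{L^2(\R^d)},\qquad N(f)=\|\ub\|_{L^2(\Omega)}+\|\curl f\|_{L^2(\Omega)},
\]
where $(\curl f)_{kl}=\partial_kf_l-\partial_lf_k$. The norm in $B^{1/2}_{2,1}(\Omega)$ is the infimum of $\sum_{j\geqslant0}2^{j/2}\|f_j\|_{L^2(\R^d)}$ over all extensions of $f$ to $\R^d$, where $f_j$ are the Littlewood--Paley blocks of the extension.

\begin{theorem}\label{thm}
Under Assumptions~\ref{A1} and~\ref{A2}, there are positive constants $\lambda,\eps_0,C$, depending only on $\Omega$, $\F$ and $c_0$, such that the following holds for $\eps\leqslant\eps_0$.
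\begin{enumerate}[(a)]
\item For every $f\in L^2(\Omega)^d$,
\begin{equation}\label{mainA}
 \Ee+\Pe\leqslant C\mu(\ub,\eps).
\end{equation}
Moreover, $\mu(\ub,\eps)\leqslant C\sqrt\eps\,\|f\|_{B^{1/2}_{2,1}(\Omega)}$ and $\mu(\ub,\eps)\leqslant C\sqrt\eps\,N(f)$, whenever these right-hand sides are finite.
\item If $\curl f\in L^2(\Omega)$, then
\begin{equation}\label{mainB}
 \Pe+\Ew+\|\eps^{-2}u^\eps-K\ub\|_{H^1(\Omega)'}\leqslant C\eps\,N(f).
\end{equation}
\item If Assumption~\ref{A3} also holds, then (a) and (b) remain true with $D^\eps$ replaced by $\Omega^\eps$. In this case $\eps_0$ and $C$ depend also on $c_1,c_2,J$.
\end{enumerate}
\end{theorem}

\begin{remark}[comparison with \cite{lozinski}]
Since $\curl f=\curl\ub$ and $\|\ub\|_{L^2}\leqslant C\|f\|_{L^2}$, we have both $N(f)\leqslant C\|\ub\|_{H^1(\Omega)}$ and $N(f)\leqslant C\|f\|_{H^1(\Omega)}$. Thus, under the hypotheses and with the normalization of \cite[Theorem~1]{lozinski}, we recover its velocity estimate for $\eps\leqslant\eps_0$, and we improve its pressure estimate to
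\[
 \|p^\eps-p^\ast\|_{L^2(\Omega^\eps)}\leqslant C\eps\,\|f-\nabla p^\ast\|_{H^1(\Omega)} .
\]
Both bounds also hold with $\|f\|_{H^1(\Omega)}$ on the right, whether or not $p^\ast\in H^2(\Omega)$.
\end{remark}

\begin{corollary}[Sobolev data]\label{cor}
In the setting of Theorem~\ref{thm}, let $f\in H^s(\Omega)^d$ with $0\leqslant s\leqslant1$. Then
\[
 \Pe+\Ew\leqslant C_s\,\eps^s\|f\|_{H^s(\Omega)},\qquad
 \Ee\leqslant C_s\|f\|_{H^s(\Omega)}\times\begin{cases}\eps^s,&s<1/2,\\ \sqrt{\eps|\log\eps|},&s=1/2,\\ \sqrt\eps,&s>1/2.\end{cases}
\]
\end{corollary}

\begin{proposition}[optimality]\label{prop}
\quad
\begin{enumerate}[(a)]
\item Under Assumptions~\ref{A1} and~\ref{A2}, every $f\in L^2(\Omega)^d$ satisfies
\[
 \liminf_{\eps\to0}\frac{\Pe}{\eps}\geqslant\Big(\int_\Omega\int_\F|\pi(y)\cdot\ub(x)|^2\,dy\,dx\Big)^{1/2}.
\]
If $d\leqslant3$, the right-hand side is positive unless $f$ is the gradient of a function in $H^1(\Omega)$.
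\item Let $\Omega=\Oin=(0,1)^d$, let $B$ be a ball with $\bar B\subset Y$, and let $\eps=1/n$ with $n$ large. There are a constant $c>0$, a smooth $f$ for which $\Ee\geqslant c\sqrt\eps$, and forces $f_\eps\neq0$ for which $\Ee\geqslant c\sqrt{\eps|\log\eps|}\,\|f_\eps\|_{H^{1/2}(\Omega)}$.
\end{enumerate}
\end{proposition}

\section{Auxiliary results}\label{sec:aux}

From now on, Assumptions~\ref{A1} and~\ref{A2} are in force, $\eps$ is small, and $C$ denotes constants with the dependence stated in Theorem~\ref{thm}.

\paragraph{Compact notation.} Repeated indices are summed. We write $\|\cdot\|_D$ for the norm of $L^2(D)$, and $\|\cdot\|$, $(\cdot,\cdot)$ for the norm and scalar product of $L^2(\R^d)$, functions being extended by zero. For periodic $\Theta$, we put $\Theta_\eps=\Theta(\cdot/\eps)$. We also set
\[
 a(u,v)=\eps^2(\nabla u,\nabla v),\qquad\|v\|_{\eps,D}^2=\|v\|_D^2+\eps^2\|\nabla v\|_D^2,\qquad\|v\|_\eps=\|v\|_{\eps,\R^d}.
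\]
In this notation, \eqref{darcy} says that $\Div(K\ub)=0$ in all of $\R^d$.

\paragraph{Notation related to the grid.} The letter $T$ denotes any cell $Y_k^\eps$, $k\in\Z^d$, and $nT$ is the concentric cube of side $n\eps$. Let
\[
 [h]_T=\eps^{d/2}\|h\|_{L^\infty(T)},\qquad\osc_Tv=\inf_{\alpha\ \rm constant}\|v-\alpha\|_{7T}.
\]
For periodic $\Theta\in L^2(Y)$, we have $\|\Theta_\eps h\|_T\leqslant\|\Theta\|_Y[h]_T$. In particular,
\begin{equation}\label{prod}
 \|W_\eps h\|_{\eps,T}\leqslant C\big([h]_T+\eps[\nabla h]_T\big).
\end{equation}
Let $S$ be the convolution with $\eps^{-d}\zeta(\cdot/\eps)$, where $\zeta$ is smooth, even, supported in the unit ball, and of integral one. For $m=0,1,2$, the Cauchy--Schwarz inequality gives $\eps^m[\nabla^mSv]_T\leqslant C\|v\|_{3T}$. Since $S$ preserves affine functions, it follows that
\begin{align}
 \|v-Sv\|_T+\eps[\nabla Sv]_T+\eps^2[\nabla^2Sv]_T&\leqslant C\inf_\alpha\|v-\alpha\|_{3T},\label{S1}\\
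 \|v-Sv\|_T+\eps^2[\nabla^2Sv]_T&\leqslant C\eps^m\|\nabla^mv\|_{3T},\qquad m=1,2.\label{S2}
\end{align}
The modulus $\mu(v,t)$ is nondecreasing and subadditive in $t$, and tends to $0$ with $t$. It is at most $2\|v\|$ and at most $t\|\nabla v\|$. Integrating $|v(x+h)-v(x)|^2$ over $x\in7T$ and $|h|\leqslant7\sqrt d\,\eps$, and summing over $T$, we get
\begin{equation}\label{oscsum}
 \sum_T(\osc_Tv)^2\leqslant C\mu(v,\eps)^2 .
\end{equation}

\subsection{Boundary strips and a cut-off preserving the divergence}

Let $\rho$ be the signed distance to $\partial\Omega$, positive in $\Omega$.

\begin{lemma}[transversal field and strip estimates]\label{lemStrip}
There are $X\in C_c^\infty(\R^d)^d$ with $|X|\leqslant1$, and $\gamma,s_0\in(0,1]$, such that
\begin{equation}\label{trans}
 \rho(x+sX(x))\geqslant\rho(x)+\gamma s,\quad\rho(x-sX(x))\leqslant\rho(x)-\gamma s\qquad\text{if }|\rho(x)|\leqslant s_0,\ 0\leqslant s\leqslant s_0 .
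\end{equation}
If $v\in L^2(\R^d)$ vanishes outside $\Omega$, then
\begin{equation}\label{strip}
 \|v\|_{\Omega_t}\leqslant C\mu(v,t)\quad(t>0),\qquad t\|v\|\leqslant C\mu(v,t)\quad(0<t\leqslant1).
\end{equation}
Finally,
\begin{equation}\label{poinc}
 \|v\|_\eps^2\leqslant C\,a(v,v)\qquad\text{for all }v\in H^1_0(\Omega^\eps)^d .
\end{equation}
\end{lemma}

\begin{proof}
Cover $\partial\Omega$ by finitely many balls $O_j$ in which $\rho$ is the signed distance of a Lipschitz epigraph in a unit direction $\xi_j$. For some $\gamma>0$ and all $s>0$, this epigraph is mapped into itself by every translation $s\xi_j+h$ with $|h|<2\gamma s$. Hence $\xi_j\cdot\nabla\rho\geqslant2\gamma$ a.e.\ in $O_j$. Let $X=\sum_j\zeta_j\xi_j$, where $(\zeta_j)$ is a subordinate partition of unity near $\partial\Omega$. By uniform continuity of $X$, there is $s_0$ such that $X(x)\cdot\nabla\rho\geqslant\gamma$ a.e.\ in the ball of radius $2s_0$ about $x$, whenever $|\rho(x)|\leqslant s_0$. This gives \eqref{trans}.

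For small $t$ and each $x\in\Omega_t$, one of the points $x-t\xi_j/\gamma$ lies outside $\Omega$. Hence $\|v\|_{\Omega_t}\leqslant C\mu(v,t/\gamma)\leqslant C\mu(v,t)$. Moreover, $\|v\|\leqslant\mu(v,\diam\Omega)\leqslant(1+t^{-1}\diam\Omega)\mu(v,t)$. This proves the remaining cases of \eqref{strip}.

For $v\in H^1_0(\Omega^\eps)^d$, \eqref{strip} gives $\|v\|_{\Omega\setminus\Oin}\leqslant C\eps\|\nabla v\|$. On each cell of $\Oin$, $v$ vanishes on a copy of $\eps B$, so that $\|v\|_T\leqslant C\eps\|\nabla v\|_T$. This proves \eqref{poinc}.
\end{proof}

\begin{lemma}[cut-off]\label{lemCut}
There are $M>1$ and $t_0>0$ with the following property. Let $t\leqslant t_0$. Let $z^0\in L^2(\R^d)^d$ vanish outside $\Omega$, and suppose that $g=\Div z^0\in L^2(\R^d)$ vanishes on $\{\delta<Mt\}$. Then there is $z\in L^2(\R^d)^d$ such that
\[
 \Div z=g,\qquad z=0\ \text{ on }\{\delta<t\},\qquad z=z^0\ \text{ on }\{\delta>Mt\},\qquad\|z-z^0\|\leqslant C\|z^0\|_{\Omega_{Mt}} .
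\]
\end{lemma}

\begin{proof}
Take $M=2+4/\gamma$ and $\Psi(x)=x-\frac14(Mt-\delta(x))_+X(x)$. For small $t$, the map $\Psi-\mathrm{id}$ has Lipschitz constant at most $1/2$. So $\Psi$ is a bi-Lipschitz bijection of $\R^d$, with uniform constants and $\det D\Psi>0$. It is the identity on $\{\delta\geqslant Mt\}$, and therefore maps $\{\delta<Mt\}$ onto itself. By \eqref{trans}, it sends $\Omega_t$ outside $\Omega$.

Let $\tilde z=(\det D\Psi)(D\Psi)^{-1}(z^0\circ\Psi)$. For every Lipschitz $\varphi$ with compact support, a change of variables gives
\[
 (\tilde z,\nabla(\varphi\circ\Psi))=(z^0,\nabla\varphi)=-(g,\varphi)=-(g,\varphi\circ\Psi).
\]
Thus $\Div\tilde z=g$. Since $\tilde z=0$ on $\Omega_t$, the field $z=\mathbf 1_\Omega\tilde z$ has the same divergence. The same change of variables gives $\|z\|_{\Omega_{Mt}}\leqslant C\|z^0\|_{\Omega_{Mt}}$.
\end{proof}

\subsection{Regularity of the Darcy velocity}

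It is classical that, on Lipschitz domains in $\R^3$, fields with divergence and curl in $L^2$ and zero normal trace belong to $H^{1/2}$ \cite{costabel}. We need a version for the extension by zero, in multiplicative form. Its proof follows the method of \cite{savare}.

\begin{lemma}\label{lemReg}
Let $\curl f\in L^2(\Omega)$ and $N=N(f)$. Then
\begin{equation}\label{reg}
 \mu(\ub,t)^2\leqslant Ct\,\|\ub\|\,N\quad(t>0),\qquad\|\delta\nabla\ub\|_\Omega\leqslant CN .
\end{equation}
Moreover, $\ub=F+H$ in $\Omega$, where $F\in H^1_0(\Omega)^d$, $H$ is smooth in $\Omega$, and
\begin{equation}\label{split}
 \|\nabla F\|\leqslant CN,\qquad\|\nabla^2H\|_{\{t\leqslant\delta\leqslant4t\}}\leqslant Ct^{-3/2}N\quad(t>0).
\end{equation}
\end{lemma}

\begin{proof}
\emph{The strip.} Put $z=K\ub$. For small $s>0$, the map $\Phi_s=\mathrm{id}+sX$ is a diffeomorphism of $\R^d$, and $\Phi_s(\Omega)\subset\{\delta\geqslant\gamma s\}$ by \eqref{trans}. Define $z_s$ by $z_s\circ\Phi_s=(\det D\Phi_s)^{-1}D\Phi_s\,z$. Then $z_s=0$ on $\Omega_{\gamma s}$, and
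\begin{equation}\label{r1}
 (K^{-1}z_s,z_s)\leqslant(1+Cs)(K^{-1}z,z).
\end{equation}
For a smooth field $\psi$, we have $(\psi,z_s)=\int z_l\,\partial_l\Phi_s^m\,\psi_m(\Phi_s)$ and
\[
 \frac{d}{ds}\big[\partial_l\Phi_s^m\,\psi_m(\Phi_s)\big]=\partial_l\big[X\cdot\psi(\Phi_s)\big]+\partial_l\Phi_s^m\,X_k\,(\curl\psi)_{km}(\Phi_s).
\]
The first term on the right is a gradient, so it is orthogonal to $z$. Hence, for $0<s'<s$,
\[
 |(\psi,z_s-z_{s'})|\leqslant Cs\,\|z\|\,\|\curl\psi\|_{\{\delta\geqslant\gamma s'\}} .
\]
By mollification, this holds for $\psi=\ub$. Letting $s'\to0$, we get $|(\ub,z_s-z)|\leqslant Cs\|\ub\|N$. Together with \eqref{r1}, this yields
\[
 (K^{-1}(z_s-z),z_s-z)=(K^{-1}z_s,z_s)-(K^{-1}z,z)-2(\ub,z_s-z)\leqslant Cs\|\ub\|N .
\]
Since $z_s$ vanishes on $\Omega_{\gamma s}$, we conclude that
\begin{equation}\label{r2}
 \|\ub\|_{\Omega_t}^2\leqslant Ct\,\|\ub\|\,N
\end{equation}
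for small $t$. For the other values of $t$, this bound is trivial.

\emph{The interior.} By Plancherel's theorem, $\|\nabla v\|\leqslant C(\|\curl v\|+\|\Div Kv\|)$ for $v\in L^2(\R^d)^d$. So, for Lipschitz $\eta$ with compact support in $\Omega$,
\[
 \|\nabla(\eta\ub)\|\leqslant C\big(\|\eta\curl f\|+\||\nabla\eta|\,\ub\|\big).
\]
Taking $\eta=(\delta-s)_+$ and letting $s\to0$ gives the second bound in \eqref{reg}. Taking $\eta=\min\{1,(\delta/t-1)_+\}$ gives
\[
 \mu(\ub,t)\leqslant2\|(1-\eta)\ub\|+t\|\nabla(\eta\ub)\|\leqslant C\|\ub\|_{\Omega_{2t}}+CtN .
\]
If $tN\leqslant\|\ub\|$, this and \eqref{r2} imply the first bound in \eqref{reg}. Otherwise, that bound follows from $\mu(\ub,t)\leqslant2\|\ub\|$.

\emph{The splitting.} Let $\mathcal L=\Div(K\nabla\cdot)$. Since $\Div K\ub=0$, we have $\mathcal L\ub_l=K_{mk}\partial_m(\curl f)_{kl}$ in $\Omega$. Let $F_l\in H^1_0(\Omega)$ solve the same equation, so that $\|\nabla F\|\leqslant CN$. Then $H=\ub-F$ satisfies $\mathcal LH=0$ in $\Omega$. For $t\leqslant\diam\Omega$, interior estimates for $\mathcal L$, together with \eqref{strip} and \eqref{r2}, give
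\[
 \|\nabla^2H\|_{\{t\leqslant\delta\leqslant4t\}}\leqslant Ct^{-2}\|H\|_{\Omega_{5t}}\leqslant Ct^{-2}(\sqrt t+t)N\leqslant Ct^{-3/2}N .
\]
For larger $t$, the set on the left is empty.
\end{proof}

\subsection{The divergence equation and the two-scale lifting}

\begin{lemma}[Bogovski\u{\i} operator \cite{bogovskii,ADM}]\label{lemBog}
If $\omega$ is John with constant $J$, then every $g\in L^2(\omega)$ of mean zero equals $\Div v$ for some $v\in H^1_0(\omega)^d$ with $\|\nabla v\|\leqslant C(d,J)\|g\|$. This applies in particular to bounded connected Lipschitz domains.
\end{lemma}

\begin{lemma}[restriction to the fluid]\label{lemRes}
Let $r\in L^2(\R^d)^d$ have compact support, and suppose that $h=\Div r\in L^2(\R^d)$ vanishes outside $\eps\Fp$. Then there is $R\in H^1_0(\eps\Fp)^d$ with $\Div R=h$ and
\[
 \|R\|_{\eps,T}\leqslant C\big(\|r\|_{5T}+\eps\|h\|_{5T}\big)\qquad\text{for every cell }T .
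\]
\end{lemma}

\begin{proof}
By scaling, we may take $\eps=1$. Write $Y_k=Y+k$. Let $\theta_k=\theta(\cdot-k)$ be a smooth partition of unity with $\theta_k$ supported in $3Y_k$, and let $\chi_l=|\F|^{-1}\mathbf 1_{\F+l}$. Set
\[
 h_k=\theta_kh+\sum_{l\in\Z^d}\chi_l\int_{Y_l}r\cdot\nabla\theta_k .
\]
Then $\sum_kh_k=h$ and $\int h_k=\int\Div(\theta_kr)=0$. Moreover, $h_k$ vanishes outside $3Y_k\cap\Fp$, and $\|h_k\|\leqslant C(\|r\|_{3Y_k}+\|h\|_{3Y_k})$.

Subtracting the cell means, we write $h_k$ as a sum of mean-zero functions on the sets $\F+l\subset3Y_k$, plus a combination $\sum_l\alpha_l\chi_l$ with $\sum_l\alpha_l=0$. The latter is a combination of differences $\chi_l-\chi_{l+e_j}$ over adjacent cells of $3Y_k$, with coefficients bounded by $C\|h_k\|$. Lemma~\ref{lemBog}, applied on translates of $\F$ and $\F^{(j)}$, gives $R_k\in H^1_0(3Y_k\cap\Fp)^d$ with $\Div R_k=h_k$ and $\|R_k\|_{H^1}\leqslant C\|h_k\|$. Take $R=\sum_kR_k$.
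\end{proof}

We recall the flux corrector. Let $\psi^{(i)}$ be a periodic solution of
\begin{equation}\label{psi}
 -\Delta\psi^{(i)}=w_i-Ke_i\quad\text{in }\R^d,
\end{equation}
and let $\phi^{(i)}_{lm}=\partial_m\psi^{(i)}_l-\partial_l\psi^{(i)}_m$. The function $\Div\psi^{(i)}$ is periodic and harmonic, hence constant. Therefore $\partial_l\phi^{(i)}_{lm}=w_{i,m}-K_{mi}$, where $w_{i,m}=w_i\cdot e_m$. We now fix
\[
 \kappa=c_0+7\sqrt d,\qquad\lambda=M\kappa .
\]

\begin{lemma}[two-scale lifting]\label{lemLift}
Let $z\in L^2(\R^d)^d$ vanish on $\{\delta<\kappa\eps\}$, and suppose that $g=\Div z\in L^2(\R^d)$ vanishes outside $\Omega^\eps$. Put $b=K^{-1}Sz\in C_c^\infty(\Oin)^d$. Then there is $R\in H^1_0(\Omega^\eps\cap\Oin)^d$ such that
\[
 \Div(W_\eps b+R)=g,\qquad\|R\|_{\eps,T}\leqslant C\big(\osc_Tz+\eps\|g\|_{7T}\big)\quad\text{for every }T .
\]
\end{lemma}

\begin{proof}
Define $r$ by $r_m=(z-Sz)_m+\eps(\phi^{(i)}_{lm})_\eps\,\partial_lb_i$. Then
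\[
 (W_\eps b+r-z)_m=\partial_l\big(\eps(\phi^{(i)}_{lm})_\eps\,b_i\big),
\]
and this field is solenoidal because $\phi^{(i)}$ is skew-symmetric. Hence
\[
 \Div r=g-\Div(W_\eps b)=g-(w_i)_\eps\cdot\nabla b_i ,
\]
which vanishes outside $\eps\Fp$. By \eqref{S1}, on every cell $T'$,
\[
 \|r\|_{T'}+\eps\|\Div r\|_{T'}\leqslant C\big(\inf_\alpha\|z-\alpha\|_{3T'}+\eps\|g\|_{T'}\big).
\]
Lemma~\ref{lemRes} provides $R$ with the stated bound. This bound shows that $R=0$ on $T$ if $z=0$ on $7T$. By the choice of $\kappa$, $R$ has compact support in $\Oin$.
\end{proof}

\begin{lemma}[consistency]\label{lemCons}
For $b\in C_c^\infty(\Oin)^d$ and $v\in H^1_0(\Omega^\eps)^d$,
\begin{equation}\label{cons}
 a(W_\eps b,v)=(b,v)+(\eps\pi_\eps\cdot b,\Div v)+\ell_b(v),
\end{equation}
where
\begin{equation}\label{defl}
 \ell_b(v)=\eps\int\partial_kb_i\,\big[(w_i)_\eps\cdot\eps\partial_kv-(\partial_kw_i)_\eps\cdot v+(\pi_i)_\eps v_k\big].
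\end{equation}
In particular, $|\ell_b(v)|\leqslant C\sum_T\eps[\nabla b]_T\|v\|_{\eps,T}$.
\end{lemma}

\begin{proof}
By the product rule,
\[
 a(W_\eps b,v)=\eps\big((\partial_kw_i)_\eps,\partial_k(b_iv)\big)-\eps\int\partial_kb_i\,(\partial_kw_i)_\eps\cdot v+\eps^2\int\partial_kb_i\,(w_i)_\eps\cdot\partial_kv .
\]
Since $b_iv\in H^1_0(\eps\Fp)^d$, the rescaled cell problem \eqref{cell} shows that the first term on the right equals $(b,v)+\eps((\pi_i)_\eps,\Div(b_iv))$. Expanding this divergence gives \eqref{cons}.
\end{proof}

\subsection{The pressure in the boundary layer}

\begin{lemma}\label{lemLayer}
Under Assumption~\ref{A3}, every $q\in L^2(\Omega^\eps)$ satisfies
\[
 \|q\|_{\Omega^\eps}\leqslant C\big(\|q\|_{D^\eps}+\Gamma\big),\qquad\text{where }\ \Gamma=\sup_{0\ne v\in H^1_0(\Omega^\eps)^d}\frac{(q,\Div v)}{\|\nabla v\|}.
\]
\end{lemma}

\begin{proof}
By comparison of volumes, a ball of radius $O(\eps)$ meets a bounded number of mesh cells $Q$. For adjacent $Q,Q'$, let $\omega=(Q\cup Q')^\circ\cap\Omega^\eps$. Let $q_\omega$ be the mean of $q$ on $\omega$, and put $n_\omega=\|q-q_\omega\|_\omega$. Lemma~\ref{lemBog} gives $v_\omega\in H^1_0(\omega)^d$ with $\Div v_\omega=q-q_\omega$ and $\|\nabla v_\omega\|\leqslant Cn_\omega$. The sets $\omega$ have bounded overlap, so testing with $\sum_\omega v_\omega$ yields $\sum_\omega n_\omega^2\leqslant C\Gamma^2$. Since the fluid volumes of the cells are comparable, we also have
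\begin{equation}\label{step}
 \|q\|_{Q\cap\Omega^\eps}\leqslant C\big(\|q\|_{Q'\cap\Omega^\eps}+n_\omega\big).
\end{equation}

Suppose that $Q$ is not contained in $\{\delta>\lambda\eps\}$, and pick $x\in Q^\circ$. By \eqref{trans}, a segment of length at most $C\eps$ in the direction $X(x)$ joins $x$, inside $\Omega$, to a point where $\delta>(\lambda+c_2)\eps$. Let $O\subset\Omega$ be a thin connected open neighbourhood of this segment. The cells meeting $O$ form a connected graph for the adjacency relation; otherwise a closed set of zero $(d-1)$-measure would disconnect $O$. So a chain of at most $C$ adjacent cells joins $Q$ to a cell contained in $\{\delta>\lambda\eps\}$. Each cell belongs to a bounded number of these chains. Iterating \eqref{step} along the chains and summing the squares proves the lemma.
\end{proof}

\section{Proof of Theorem~\ref{thm}}\label{sec:proof}

Put $U=\eps^{-2}u^\eps$ and $\mu=\mu(\ub,\eps)$. The weak solution of \eqref{stokes} is the solenoidal field $U\in H^1_0(\Omega^\eps)^d$ such that $a(U,v)=(f,v)=(\ub,v)$ for all solenoidal $v\in H^1_0(\Omega^\eps)^d$. By \eqref{poinc}, $\|U\|_\eps\leqslant C\|\ub\|$.

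The pressure $p^\eps\in L^2_{\rm loc}(\Omega^\eps)$ is given by de Rham's theorem. By Lemma~\ref{lemBog}, it is square integrable on every John subdomain of $\Omega^\eps$. Thus it is in $L^2(\Omega^\eps\cap\Oin)$, and in $L^2(\Omega^\eps)$ under Assumption~\ref{A3}. Consequently,
\begin{equation}\label{weak}
 a(U,v)-(p^\eps-p^\ast,\Div v)=(\ub,v)
\end{equation}
for every \emph{admissible} $v$. By this we mean that $v\in H^1_0(\Omega^\eps)^d$ is solenoidal, or that $v\in H^1_0(\Omega^\eps\cap\Oin)^d$. Under Assumption~\ref{A3}, every $v\in H^1_0(\Omega^\eps)^d$ is admissible.

\paragraph{The approximation.} Apply Lemma~\ref{lemCut} to $K\ub$ with $t=\kappa\eps$. We obtain a solenoidal field $z$ that equals $K\ub$ on $\{\delta>\lambda\eps\}$. By \eqref{strip}, $\|z-K\ub\|\leqslant C\mu$. Let $b$ and $R$ be given by Lemma~\ref{lemLift} for this $z$, and set
\[
 \hat U=W_\eps b+R,\qquad E=U-\hat U,\qquad P=p^\eps-p^\ast-\eps\pi_\eps\cdot b .
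\]
The fields $\hat U$ and $E$ are solenoidal and belong to $H^1_0(\Omega^\eps)^d$. Since $\sum_T[b]_T^2\leqslant C\|\ub\|^2$, \eqref{strip} gives
\begin{equation}\label{pib}
 \|\eps\pi_\eps\cdot b\|\leqslant C\eps\|\ub\|\leqslant C\mu .
\end{equation}

Call a cell $T$ \emph{deep} if $\delta>\lambda\eps$ on $7T$, and \emph{shallow} otherwise. Define
\[
 m_T=\osc_T\ub\quad\text{if $T$ is deep},\qquad m_T=\|\ub\|_{7T}+\|z\|_{7T}\quad\text{if $T$ is shallow}.
\]
The function $\delta$ varies by at most $\lambda\eps$ on $7T$. So $7T\cap\Omega\subset\Omega_{3\lambda\eps}$ for shallow $T$, and \eqref{oscsum} and \eqref{strip} give
\begin{equation}\label{msum}
 \sum_Tm_T^2\leqslant C\mu^2 .
\end{equation}
We claim that, for every $T$,
\begin{equation}\label{local}
 \|\ub-b\|_T+\eps[\nabla b]_T+\eps^2[\nabla^2b]_T+\|R\|_{\eps,T}+\|\hat U-\eps^{-2}\hat u^\ast\|_{\eps,T}\leqslant Cm_T .
\end{equation}
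On a deep cell, $b=S\ub$, so the first four terms are bounded by \eqref{S1} and Lemma~\ref{lemLift}. For the last one, write $\hat U-\eps^{-2}\hat u^\ast=R+W_\eps(b-I^0_\eps\ub)$. Then use \eqref{prod}, the bound $[I_\eps^0v]_T+\eps[\nabla I_\eps^0v]_T\leqslant C\|v\|_{3T}$, and the fact that $S$ and $I^0_\eps$ both preserve constants on $T$. On a shallow cell, the same estimates apply without subtracting a constant. There they also give $[b]_T\leqslant Cm_T$.

\paragraph{The velocity estimate in (a).} Subtracting \eqref{cons} from \eqref{weak}, we find for admissible $v$
\begin{equation}\label{err}
 a(E,v)-(P,\Div v)=L(v):=(\ub-b,v)-\ell_b(v)-a(R,v).
\end{equation}
By \eqref{local} and \eqref{msum},
\begin{equation}\label{Lbound}
 |L(v)|\leqslant C\sum_Tm_T\|v\|_{\eps,T}\leqslant C\mu\|v\|_\eps .
\end{equation}
Taking $v=E$ and using \eqref{poinc} gives $\|E\|_\eps\leqslant C\mu$. With \eqref{local}, this proves $\Ee\leqslant C\mu$. Returning to \eqref{err}, we also obtain
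\begin{equation}\label{Pbound}
 |(P,\Div v)|\leqslant C\mu\|v\|_\eps\qquad\text{for admissible }v .
\end{equation}

\paragraph{A test field for the pressure.} Let $g\in L^2(D^\eps)$ have mean zero and norm one. Lemma~\ref{lemBog} on $\Omega$ gives $G\in H^1_0(\Omega)^d$ with $\Div G=g$ and $\|\nabla G\|\leqslant C$. Apply Lemma~\ref{lemCut} to $G$ with $t=\kappa\eps$, and call the result $z'$. By \eqref{strip}, $\|z'-G\|\leqslant C\eps$, and hence $\mu(z',\eps)\leqslant C\eps$. Lemma~\ref{lemLift} then gives an admissible field $V'=W_\eps b'+R'$ with $\Div V'=g$. By \eqref{S1} and \eqref{oscsum},
\begin{equation}\label{dual}
 \|Kb'-G\|+\|R'\|_\eps\leqslant C\eps,\qquad\sum_T\big([b']_T^2+[\nabla b']_T^2\big)\leqslant C .
\end{equation}
In particular, $\|V'\|_\eps\leqslant C$. So \eqref{Pbound} and \eqref{pib} give $|(p^\eps-p^\ast,g)|\leqslant C\mu$. Taking the supremum over $g$ yields $\Pe\leqslant C\mu$, and \eqref{mainA} is proved.

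\paragraph{The bounds on $\mu$.} The bound by $C\sqrt\eps N(f)$ is contained in \eqref{reg}. Now let $f=\sum_jf_j$ be the Littlewood--Paley decomposition of an extension of $f$, and let $\ub^j$ solve \eqref{darcy} with force $f_j$. Then $\|\ub^j\|\leqslant C\|f_j\|$ and $N(f_j)\leqslant C2^j\|f_j\|$. By \eqref{reg},
\begin{equation}\label{LP}
 \mu(\ub,\eps)\leqslant\sum_j\mu(\ub^j,\eps)\leqslant C\sum_j\min\{1,2^j\eps\}^{1/2}\|f_j\| .
\end{equation}
This completes the proof of (a).

\paragraph{Expansion of the energy.} We turn to (b). Write $N=N(f)$, so that $\mu^2\leqslant C\eps N^2$. The main step is the estimate
\begin{equation}\label{energy}
 |(U-K\ub,f)|\leqslant C\eps N^2 .
\end{equation}
As $U$ and $K\ub$ are solenoidal in $\R^d$, we may replace $f$ by $\ub$ here. Expanding $a(E,E)$ gives
\[
 (U,\ub)=2(\ub,\hat U)-a(\hat U,\hat U)+a(E,E).
\]
Let $V=W_\eps b$. Then $a(\hat U,\hat U)=a(V,V+2R)+a(R,R)$ and $\Div(V+2R)=-\Div V$. Apply \eqref{cons} with $v=V+2R$. By \eqref{local} and \eqref{msum}, each of $a(E,E)$, $a(R,R)$, $\ell_b(R)$ and $(\ub-b,R)$ is $O(\mu^2)$. Therefore
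\begin{equation}\label{e1}
 (U,\ub)=(b,V)+2(\ub-b,V)+(\eps\pi_\eps\cdot b,\Div V)-\ell_b(V)+O(\mu^2).
\end{equation}
We insert $\Div V=(w_{i,k})_\eps\partial_kb_i$ and $\eps\partial_kV=(\partial_kw_j)_\eps b_j+\eps(w_j)_\eps\partial_kb_j$. By \eqref{defl},
\[
 \ell_b(V)-(\eps\pi_\eps\cdot b,\Div V)=\eps\int(\tau_{ijk})_\eps\,b_j\,\partial_kb_i+\eps^2\int(w_i\cdot w_j)_\eps\,\partial_kb_i\,\partial_kb_j ,
\]
where
\[
 \tau_{ijk}=w_i\cdot\partial_kw_j-w_j\cdot\partial_kw_i+\pi_iw_{j,k}-\pi_jw_{i,k}\in L^1(Y).
\]
The term with the factor $\eps^2$ is $O(\mu^2)$. The essential point is that $\tau_{ijk}=-\tau_{jik}$. Subtracting from \eqref{e1} the relation $(K\ub,\ub)=(b,Kb)+2(\ub-b,Kb)+O(\mu^2)$, we arrive at
\begin{equation}\label{e2}
 (U-K\ub,\ub)=\underbrace{(b,(W_\eps-K)b)}_{I}+2\underbrace{(\ub-b,(W_\eps-K)b)}_{II}-\underbrace{\eps\int(\tau_{ijk})_\eps\,b_j\,\partial_kb_i}_{III}+O(\mu^2).
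\end{equation}

\paragraph{The terms $I$, $II$ and $III$.} We bound all three by $C(\Sigma+\mu^2)$, where
\[
 \Sigma=\sum_T\big(\|\ub-b\|_T+\eps\|\curl b\|_T+\eps^2[\nabla^2b]_T\big)\,[b]_T .
\]
Clearly $|II|\leqslant C\Sigma$. By \eqref{psi} and two integrations by parts, $I=-\eps^2\int(\psi^{(i)}_j)_\eps\,\Delta(b_ib_j)$. Hence
\[
 |I|\leqslant C\eps^2\sum_T\big([b]_T[\nabla^2b]_T+[\nabla b]_T^2\big)\leqslant C(\Sigma+\mu^2).
\]
In $III$, we replace $\tau_{ijk}$ by its mean $\bar\tau_{ijk}$ over $Y$. On each cell, $(\tau_{ijk}-\bar\tau_{ijk})_\eps$ has mean zero, so we may subtract a constant from $b_j\partial_kb_i$. The replacement therefore costs at most $C\eps^2\sum_T([b]_T[\nabla^2b]_T+[\nabla b]_T^2)$, as for $I$. In what remains, write $\partial_kb_i=(\curl b)_{ki}+\partial_ib_k$. Integrating by parts and using the antisymmetry of $\bar\tau$, we obtain
\begin{align*}
 \bar\tau_{ijk}\int b_j\,\partial_kb_i&=\bar\tau_{ijk}\int b_j(\curl b)_{ki}-\bar\tau_{ijk}\int b_k\,\partial_ib_j\\
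 &=\bar\tau_{ijk}\int\Big(b_j(\curl b)_{ki}-\frac12b_k(\curl b)_{ij}\Big).
\end{align*}
Thus $|III|\leqslant C(\Sigma+\mu^2)$.

\paragraph{The sum $\Sigma$.} By \eqref{local}, the shallow cells contribute at most $C\sum_Tm_T^2\leqslant C\eps N^2$. On a deep cell, we have $b=S\ub$, $\curl b=S\curl f$ and $[b]_T\leqslant C\|\ub\|_{7T}$. Write $\ub=F+H$ as in Lemma~\ref{lemReg}, and apply \eqref{S2} with $m=1$ to $F$ and with $m=2$ to $H$. The deep cells then contribute at most
\[
 C\eps\big(\|\nabla F\|+\|\curl f\|_\Omega\big)\|\ub\|+C\eps^2\sum_{T\ \rm deep}\|\nabla^2H\|_{7T}\|\ub\|_{7T}.
\]
The first part is at most $C\eps N^2$. In the second, group the cells for which $t\leqslant\inf_{7T}\delta<2t$, where $t=2^n\eps$ and $n\geqslant0$. For these cells, $7T\subset\{t\leqslant\delta<4t\}$. By \eqref{split} and \eqref{r2}, the second part is bounded by
\[
 C\eps^2\sum_{t=2^n\eps,\ n\geqslant0}\big(t^{-3/2}N\big)\big(t^{1/2}N\big)\leqslant C\eps N^2 .
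\]
Hence $\Sigma\leqslant C\eps N^2$, and \eqref{energy} follows from \eqref{e2}.

\paragraph{The velocity in the negative norm.} Let $\tilde f$ be a second force with $\curl\tilde f\in L^2(\Omega)$, and let $\tilde U$ and $\tilde u$ be the corresponding fields $U$ and $\ub$. Then
\[
 (U-K\ub,\tilde f)=a(U,\tilde U)-(K\ub,\tilde u),
\]
which is a symmetric bilinear form in $(f,\tilde f)$. As $N(\cdot)$ is a seminorm, polarization of \eqref{energy} and rescaling of $f$ and $\tilde f$ give
\begin{equation}\label{bilin}
 |(U-K\ub,\tilde f)|\leqslant C\eps\,N(f)\,N(\tilde f).
\end{equation}
Since $N(\tilde f)\leqslant C\|\tilde f\|_{H^1(\Omega)}$, this is the bound on the third term in \eqref{mainB}.

\paragraph{The pressure at first order.} Let $\delta_T=\eps+\sup_{7T}\delta$. For shallow cells, $\delta_T\leqslant C\eps$. For deep cells, Poincar\'e's inequality gives $\delta_Tm_T\leqslant C\eps\|\delta\nabla\ub\|_{7T}$. So \eqref{msum} and \eqref{reg} imply
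\begin{equation}\label{mweight}
 \sum_T\delta_T^2m_T^2\leqslant C\eps^2N^2 .
\end{equation}
Take $g$, $G$ and $V'=W_\eps b'+R'$ as above. By \eqref{weak}, and then by \eqref{cons} with $b'$ in place of $b$ and $v=U$,
\[
 (p^\eps-p^\ast,g)=a(V',U)-(\ub,V')=(b',U)+\ell_{b'}(U)+a(R',U)-(\ub,W_\eps b')-(\ub,R').
\]
Using \eqref{dual} and $\|U\|_\eps\leqslant CN$, we deduce that
\begin{equation}\label{pdual}
 (p^\eps-p^\ast,g)=(U-K\ub,K^{-1}G)-(\ub,(W_\eps-K)b')+O(\eps N).
\end{equation}
The first term on the right is $O(\eps N)$, by \eqref{bilin} with $\tilde f=K^{-1}G$.

For the second, let $\ub_T$ and $b'_T$ denote means over $T$. Since $W_\eps-K$ has mean zero on $T$,
\begin{align*}
 \Big|\int_T\ub\cdot(W_\eps-K)b'\Big|&=\Big|\int_T\ub\cdot(W_\eps-K)(b'-b'_T)+\int_T(\ub-\ub_T)\cdot(W_\eps-K)b'_T\Big|\\
 &\leqslant C\eps\|\ub\|_T[\nabla b']_T+Cm_T[b']_T .
\end{align*}
The first terms on the right sum to $O(\eps N)$ by \eqref{dual}. For the others, we use $[b']_T\leqslant C\|z'\|_{7T}$ and Hardy's inequality $\|G/\delta\|_\Omega\leqslant C\|\nabla G\|$, valid on Lipschitz domains \cite{grisvard}. They give
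\[
 \Big(\sum_T\delta_T^{-2}[b']_T^2\Big)^{1/2}\leqslant C\Big\|\frac{z'}{\delta+\eps}\Big\|\leqslant C\Big\|\frac G\delta\Big\|_\Omega+\frac C\eps\|z'-G\|\leqslant C .
\]
With \eqref{mweight}, this yields $\sum_Tm_T[b']_T\leqslant C\eps N$. So the right-hand side of \eqref{pdual} is $O(\eps N)$, uniformly in $g$. Hence $\Pe\leqslant C\eps N$.

\paragraph{The weighted velocity estimate.} By the last bound and \eqref{pib}, $\inf_\alpha\|P-\alpha\|_{D^\eps}\leqslant C\eps N$. Let $\eta=(\delta-\lambda\eps)_+$, and take the admissible field $v=\eta^2E$ in \eqref{err}. Its divergence $2\eta\nabla\eta\cdot E$ has mean zero and vanishes outside $D^\eps$. Therefore $|(P,\Div v)|\leqslant C\eps N\|\eta E\|$.

Next, $\|v\|_{\eps,T}\leqslant C\delta_T\|\eta E\|_{\eps,T}$. So \eqref{Lbound} and \eqref{mweight} give $|L(v)|\leqslant C\eps N\|\eta E\|_\eps$. Finally,
\[
 a(E,\eta^2E)=a(\eta E,\eta E)-\eps^2\||\nabla\eta|\,E\|^2,\qquad\|E\|_\eps\leqslant CN .
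\]
By \eqref{poinc}, we get $\|\eta E\|_\eps^2\leqslant C\eps N\|\eta E\|_\eps+C\eps^2N^2$, and so $\|\eta E\|_\eps\leqslant C\eps N$. As $\delta\leqslant\eta+\lambda\eps$, it follows that $\|\delta E\|+\eps\|\delta\nabla E\|\leqslant C\eps N$. The field $\hat U-\eps^{-2}\hat u^\ast$ obeys the same weighted bound, by \eqref{local} and \eqref{mweight}. Thus $\Ew\leqslant C\eps N$, and (b) is proved.

\paragraph{Conclusion.} Under Assumption~\ref{A3}, \eqref{Pbound} and \eqref{poinc} give $|(P,\Div v)|\leqslant C\eps\mu\|\nabla v\|$ for all $v\in H^1_0(\Omega^\eps)^d$. We apply Lemma~\ref{lemLayer} to $P-\alpha$, and use \eqref{pib} and $\mu\leqslant2\|\ub\|$. This gives
\[
 \inf_\alpha\|p^\eps-p^\ast-\alpha\|_{\Omega^\eps}\leqslant C\big(\Pe+\eps\|\ub\|\big).
\]
Since $\eps\|\ub\|\leqslant C\mu$ and $\eps\|\ub\|\leqslant\eps N(f)$, part (c) follows from (a) and (b). \hfill$\Box$

\section{Proofs of Corollary~\ref{cor} and Proposition~\ref{prop}}\label{sec:opt}

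\paragraph{Proof of Corollary~\ref{cor}.} The three errors are seminorms in $f$, and they are bounded by $C\|f\|_\Omega$ thanks to \eqref{mainA}. This settles $s=0$, and $s=1$ follows directly from Theorem~\ref{thm}. For $0<s<1$, applying the theorem to each block $f_j$ gives
\[
 \Pe+\Ew\leqslant C\sum_j\min\{1,2^j\eps\}\|f_j\|,
\]
while $\Ee$ is bounded by the right-hand side of \eqref{LP}. Choose the extension of $f$ so that $\sum_j2^{2js}\|f_j\|^2\leqslant C_s\|f\|^2_{H^s(\Omega)}$. The Cauchy--Schwarz inequality then gives all the stated bounds. \hfill$\Box$

\paragraph{Proof of Proposition~\ref{prop}(a).} We keep the notation of Section~\ref{sec:proof}. Let $A$ be the union of the fluid parts of the deep cells, so that $A\subset D^\eps$. Let $\Pi$ be the averaging over each of these fluid parts. Lemma~\ref{lemBog}, applied cell by cell, gives an admissible $v$ with $\Div v=\mathbf 1_A(P-\Pi P)$ and $\|v\|_\eps\leqslant C\eps\|P-\Pi P\|_A$. By \eqref{Pbound}, $\|P-\Pi P\|_A\leqslant C\eps\mu$.

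Let $b_T$ be the mean of $b$ on $T$. Then $\|\pi_\eps\cdot(b-b_T)\|_T\leqslant Cm_T$, and $\pi_\eps\cdot b_T$ has mean zero on the fluid part of $T$. Hence
\[
 \Pe\geqslant\|(p^\eps-p^\ast)-\Pi(p^\eps-p^\ast)\|_A\geqslant\eps\Big(\sum_{T\ \rm deep}|T|\int_\F|\pi(y)\cdot b_T|^2\,dy\Big)^{1/2}-C\eps\mu .
\]
As $\eps\to0$, we have $\mu\to0$. By \eqref{local}, the function equal to $b_T$ on each deep cell and to zero elsewhere tends to $\ub$ in $L^2$. This proves the lower bound.

Now let $\mathcal N=\{\xi\in\R^d:\pi\cdot\xi\equiv0\}$. Let $\vartheta$ be the periodic solution of $-\Delta\vartheta=1$ in $\Fp$ that vanishes on the solid; it is positive in $\Fp$. For $\xi\in\mathcal N$, \eqref{cell} gives $W\xi=\vartheta\xi$, and therefore $\xi\cdot\nabla\vartheta=0$ in $\R^d$. If $\dim\mathcal N\geqslant d-1$, then $\vartheta$ is a continuous function of $\nu\cdot y$ for some unit vector $\nu$. Since $\vartheta$ vanishes on $B$, it vanishes on a hyperplane. This is impossible, because the connected periodic set $\Fp$ meets every hyperplane.

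So $\dim\mathcal N\leqslant1$ when $d\leqslant3$. If the lower bound is zero, then $\ub\in\mathcal N$ a.e., and $K\ub$ is parallel to a fixed vector. A compactly supported solenoidal field with this property is zero. Thus $f=\nabla p^\ast$. \hfill$\Box$

\paragraph{Proof of Proposition~\ref{prop}(b).} Let $\xi=K^{-1}e_1$ and $w=W\xi$, so that $\int_Yw=e_1$. Then $w\cdot e_j\not\equiv0$ for some $j\neq1$. Indeed, otherwise $\Div w=0$ gives $\partial_1w=0$, so $w$ vanishes on all lines parallel to $e_1$ that meet $B$. By analyticity in $\Fp$, it would then vanish everywhere.

Let $\chi$ be a smooth function equal to $1$ near the centre of the face $\{x_j=0\}$ of $\Omega$, and equal to $0$ near the other faces. Given a Lipschitz function $\theta$ with a constant value $\theta_0>0$ on $(0,2\eps)$, set
\[
 \sigma(x)=\chi(x)\int_0^{x_j}\theta,\qquad f=K^{-1}(\partial_j\sigma\,e_1-\partial_1\sigma\,e_j).
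\]
Since $\sigma\in H^1_0(\Omega)$, we have $\ub=f$. Near the centre of the face, $f=\theta(x_j)\xi$. So on at least $c\eps^{1-d}$ cells touching this face, $I^0_\eps\ub=\theta_0\,\xi\,x_j/\eps$ and $\Div\hat u^\ast=\eps\theta_0(w\cdot e_j)_\eps$. As $\Div u^\eps=0$, it follows that
\[
 \Ee\geqslant\frac{1}{\eps\sqrt d}\,\|\Div\hat u^\ast\|\geqslant c\,\theta_0\sqrt\eps .
\]
The choice $\theta=1$ gives the first claim.

For the second, take $\theta(s)=\log_+(1/\max\{|s|,2\eps\})$, so that $\theta_0=|\log2\eps|$. This function is the trace on a line of the radial function on $\R^2$ given by the same formula, whose $H^1$ norm is at most $C|\log\eps|^{1/2}$. Hence $\|f\|_{H^{1/2}(\Omega)}\leqslant C\|\theta\|_{H^{1/2}(\R)}\leqslant C|\log\eps|^{1/2}$, and the second claim follows. \hfill$\Box$

\end{document}
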